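\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\FWM}{\mathrm{FWM}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{A Segmented Cavity Raman Memory with Four-Wave Mixing Suppressed to Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Raman memories in warm alkali vapour store broadband light on demand, but four-wave mixing adds noise to the retrieved signal. An anti-resonant cavity reduces this noise only as the inverse square of its finesse $\mathcal F$. Here we show theoretically that dividing the vapour with $n$ quarter-wave plates, placed at the Uhrig decoupling points, improves the scaling to $\mathcal F^{-2(n+1)}$ at fixed efficiency. At a generic detuning no layout of $n$ retarders gives a larger exponent. At fixed finesse, or with no cavity, the noise of a lossless memory falls faster than exponentially in $n$, whatever the shape and duration of the control pulses. For a low-finesse caesium memory with six plates, operated in the bad-cavity limit with dispersion, absorption and plate loss included, we prove a total efficiency above $81\%$ with fewer than $10^{-3}$ four-wave mixing photons per pulse.
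\end{abstract}

\maketitle

Photonic quantum processors and networks rely on sources and gates that succeed only some of the time. A quantum memory can hold the result of a successful attempt until the rest of the device is ready, and so turn an exponentially small joint success probability into a useful rate \cite{Nunn13}. To be used in large numbers, such memories should accept short pulses, run without cryogenics, and return the stored photon without adding photons of their own.

Light has been stored using electromagnetically induced transparency \cite{Hsiao18,Ma22}, gradient echoes \cite{Hosseini11} and far-off-resonant Raman absorption \cite{Reim11}; Ref.~\cite{Heshami16} gives a review. Ladder memories \cite{Kaczmarek18,Finkelstein18} have very low noise, but their lifetime is limited by that of an excited state. Different devices can be compared through $\mu_1=N/\eta$ \cite{Gundogan15}, where $N$ is the number of noise photons in the read-out time bin and $\eta$ is the total efficiency. The cavity-enhanced Raman memory of Saunders \emph{et al.} \cite{Saunders16} reached $\mu_1=0.17$ at $\eta=9.5\%$. The best value we know of for a warm-vapour Raman memory is now $\mu_1=0.028$, obtained by Guo \emph{et al.} with optimised control pulses, at efficiencies above $90\%$ \cite{Guo25}.

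The remaining noise in that experiment is attributed mainly to four-wave mixing (FWM), the characteristic noise of $\Lambda$-type memories \cite{Lauk13,Michelberger15,Ji26}. A cavity that is resonant for the signal and anti-resonant for the anti-Stokes field reduces FWM in proportion to $\mathcal F^{-2}$ \cite{Saunders16,Nunn17}, so lower noise costs bandwidth and tolerance to loss. In this paper we remove that trade-off with a \emph{segmented} memory, in which a few wave plates inside the vapour cancel FWM to any chosen order. Our results are analytic statements about the standard one-dimensional model of the memory. We report no experiment or simulation.

We begin with the usual protocol. Atoms with ground-state splitting $\Delta_\mathrm{HF}$ are pumped into $\ket1$. A control field with Rabi frequency $\Omega(t)$ couples the signal $\hat s$, at detuning $\Delta_\mathrm{s}$ from the excited state $\ket2$, to a spin wave $\hat b$ in the storage state $\ket3$. The control also acts on the populated state, at detuning $\Delta_\mathrm{a}=\Delta_\mathrm{s}+\Delta_\mathrm{HF}$, and creates spin-wave excitations in pairs with anti-Stokes photons $\hat a$. Far from resonance the Maxwell--Bloch equations \cite{Nunn17} take the form
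\begin{align}
\partial_z\hat s&=-\alpha_\mathrm{s}\hat s-g\hat b,\nonumber\\
\partial_z\hat a^\dagger&=-(\alpha_\mathrm{a}+\ii\phi)\hat a^\dagger-\rho\sigma g\hat b,\label{eq:MB}\\
\partial_t\hat b&=g(\hat s-\rho\sigma^*\hat a^\dagger)-\Gamma\hat b,\nonumber
\end{align}
with Langevin terms understood. Here $z\in[0,1]$ is the position in the vapour, $t$ is the retarded time, and $g=\sqrt{d\gamma}\,|\Omega(t)|/\Delta_\mathrm{s}$, with $d$ the optical depth and $\gamma$ the homogeneous half-width. The ratio $\rho=\Delta_\mathrm{s}/\Delta_\mathrm{a}$ sets the strength of FWM, and we take $0<\rho\le1$. The constants $\alpha_\mathrm{s,a}$ describe absorption, $\phi$ is the phase mismatch due to the vapour, and $\Gamma(t)\ge0$ damps the spin wave. In an ordinary cell $\sigma=1$. We write $K=\int g^2\dd t$ for the single-pass coupling of the read-in and read-out pulses together.

Several other remedies for FWM are known. Polarisation selection rules help near resonance \cite{Zhang14,Buser22}, but fail in alkali atoms at large detuning \cite{Vurgaftman13}. Phase mismatch is effective in dispersive solids \cite{England15}. In a vapour it can be produced with angled beams \cite{Dabrowski14}, which shorten the wavelength of the spin wave and speed up its motional decay. The anti-Stokes field can be absorbed, either on an auxiliary Raman line \cite{Romanov16} or by the memory atoms themselves \cite{Thomas19}. The latter method is very effective, but fixes the detuning at a value for which $\rho=2$. Finally, in Faraday memories the parametric part of the interaction can be cancelled by passing the light twice through the same atoms with a suitable phase shift \cite{Muschik06}, which requires a delay short compared with the atomic response time.

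The segmented memory uses the fact that the signal and anti-Stokes fields share one linear polarisation, while the control has the orthogonal one \cite{Saunders16}. Consider a thin retarder in the vapour, with its axes along these polarisations. It shifts the phase of the control by $\theta$ relative to both weak fields. The storage interaction goes as $\Omega\hat s^\dagger\hat b$, so beyond the retarder this phase can be absorbed into $\hat b$. The noise interaction goes as $\Omega\hat a^\dagger\hat b^\dagger$, and it then acquires the phase $2\theta$. A quarter-wave plate therefore reverses the sign of $\sigma(z)$ in Eq.~(\ref{eq:MB}) and has no other effect. This does not depend on the size of $\Delta_\mathrm{HF}$, and the beams remain collinear. Anti-Stokes scattering still occurs, but it excites a spin wave that is hidden from the read-out.

Equal lengths of the two signs cancel FWM only at weak coupling, because an efficient memory reshapes its spin wave during storage and retrieval. To cancel the higher orders we place $n$ plates at
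\begin{equation}
z_j=\sin^2\frac{j\pi}{2(n+1)},\qquad j=1,\dots,n.\label{eq:uhrig}
\end{equation}
These are the points at which Uhrig proposed to apply pulses to a dephasing qubit \cite{Uhrig07}. Yang and Liu proved that the resulting cancellation is universal \cite{Yang08}, and it has since been bounded rigorously \cite{Uhrig10} and extended to bosonic modes \cite{Heinze19}. Wave plates have also been proposed as spatial decoupling pulses that protect a polarisation qubit in a fibre \cite{Bardhan13}. Our contribution is to decouple the signal from the anti-Stokes vacuum in this way while leaving the storage interaction intact, and to bound the resulting noise and efficiency. All proofs are in the Supplementary Material.

Our first result holds for any control waveform, and for a ring cavity with any round-trip time, any tuning and any coupler amplitude reflectivity $r<1$, including the cavity-free case $r=0$. Let $\kappa=\alpha_\mathrm{s}-\alpha_\mathrm{a}-\ii\phi$ and $c=(1+\rho)^2/2$, and define
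\begin{equation}
\varepsilon_n=\frac1{\sqrt8}\sum_{\substack{i\ge0,\ j\ge1\\ i+j>n}}\frac{(|\kappa|/2)^i\,(cK)^j}{i!\,(j!)^2}.\label{eq:eps}
\end{equation}
If $e^{-\Lambda_\mathrm{a}}$ is the single-pass amplitude transmission of the anti-Stokes field, then
\begin{equation}
N_\FWM\le M\Big(\varepsilon_n^2+\frac{\Lambda_\mathrm{a}}{n^2}\Big),\qquad
|\sqrt\eta-\sqrt{\eta_0}|\le\frac Mn.\label{eq:general}
\end{equation}
Here $\eta_0$ is the efficiency of the same memory with the anti-Stokes coupling deleted, and $M$ depends only on $r$, $K$ and $|\kappa|$. Since $\varepsilon_n$ decreases at least as fast as $(|\kappa|/2+cK)^{n+1}/(n+1)!$, the noise of a lossless memory falls faster than any exponential. At a fixed total loss it still tends to zero. No anti-resonance is needed, so the method places no restriction of its own on the bandwidth.

In the far-detuned limit $\rho=1$, where FWM is as strong as the storage interaction, the lossless cavity-free memory can be solved exactly. With $\kappa=\Gamma=0$ and $m=n+1$, the number of noise photons emitted during both pulses is
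\begin{equation}
\frac{[K\sin(\pi/2m)]^{2m}}{2m(2m-1)\,(n!)^2}.\label{eq:exact}
\end{equation}
For $K=8$ this is $32$ without plates and $3.4\times10^{-5}$ with six.

The plates also multiply the benefit of a cavity. Take a lossless cavity that is resonant for the signal and anti-resonant for the anti-Stokes field, with pulses long compared with its lifetime (the bad-cavity limit). The suppression factor of Ref.~\cite{Saunders16} is then $x=(1-r)/(1+r)\approx\pi/2\mathcal F$. We hold the efficiency fixed by choosing $K=2\zeta x$ with $\zeta$ constant, so the cavity reduces the required coupling just as it does without plates. We also let $\phi=O(x)$, as is the case if $K$ is reduced through the vapour density. As $x\to0$,
\begin{equation}
\eta\to(1-e^{-\zeta})^2,\qquad N_\FWM=O\big(x^{2n+2}\big).\label{eq:scaling}
\end{equation}
The case $n=0$ is the known law \cite{Nunn17}. One central plate gives $\mathcal F^{-4}$, and two plates, at $z=1/4$ and $3/4$, give $\mathcal F^{-6}$. The exponent is optimal in the following sense. For any fixed layout of $n$ retarders aligned with the field polarisations, with arbitrary positions and retardances and with $\phi=0$, the noise is at least a constant times $x^{2n+2}$ at small $x$. This holds at $\rho=1$ and at all but finitely many other values of $\rho$.

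\begin{table}[t]
\caption{Efficiency, noise photons per pulse and $\mu_1$. The first three rows are measurements and include technical noise; in Ref.~\cite{Thomas19} the residual noise is attributed to fluorescence and imperfect pumping. The last two rows are theory and omit these sources. The fourth row is the lossless leading-order result for $x=1/4$, $\zeta=5$ and $\rho=0.62$. The fifth is a bound that includes loss, dispersion and single-atom scattering.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Scheme & $\eta$ & $N$ & $\mu_1$\\ \hline
Cavity \cite{Saunders16} & 0.095 & 0.015 & 0.17\\
Absorption \cite{Thomas19} & 0.23 & 0.047 & 0.20\\
Pulse shaping \cite{Guo25} & 0.92 & 0.026 & 0.028\\ \hline
Cavity, no plates \cite{Nunn17} & 0.99 & 0.12 & 0.12\\
Cavity, six plates & $>0.81$ & $<0.0017$ & $<0.002$
\end{tabular}
\end{ruledtabular}
\end{table}

The constant $M$ in Eq.~(\ref{eq:general}) can be large, so we have also derived explicit bounds for a caesium memory in the bad-cavity limit. From Ref.~\cite{Saunders16} we take $\Delta_\mathrm{s}=15.2$~GHz, $\Delta_\mathrm{HF}=9.2$~GHz, $d\gamma=75$~GHz and a signal round-trip amplitude $\mu_\mathrm{s}=0.6$. We use a one-sided cavity and $\gamma=40$~MHz, which corresponds to the pressure broadening measured in that work and gives $d=1875$. There are six plates, each losing $0.1\%$ of the power, and the other optics lose $0.2\%$ in total. With $K=2.5$ and a mode-matched input we find
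\begin{equation}
\eta>0.81,\qquad N_\FWM<1.0\times10^{-3}.\label{eq:cs}
\end{equation}
Less than $9\times10^{-5}$ of this noise comes from the anti-Stokes vacuum entering at the coupler, and the rest of the bound is due to loss. Single atoms that scatter a control photon and land in $\ket3$ add at most $6.5\times10^{-4}$ photons, so that $\mu_1<2\times10^{-3}$.

This is sixty times below the prediction for the same finesse and coupling without plates, and fourteen times below the best measured value in Table~\ref{tab}, although our guaranteed efficiency is lower. Single-atom scattering is not affected by the plates. Its rate is proportional to $\rho^2/d$, however, and the plates leave the detuning free. At the same optical depth the rate in our example is ten times smaller than at the detuning required by the absorption method \cite{Thomas19}.

To reach this performance, fluorescence and the unpumped population must also be kept below the $10^{-3}$ level, and the spin wave must precess at the same rate in every segment. Our model leaves out transverse modes, the Zeeman structure and collisions with the plates. A first-order estimate suggests that the tolerances on the plates are mild: retardance errors of $\lambda/300$ and position errors of $0.3\%$ of the cell length restore about $3\times10^{-4}$ of the unsuppressed noise. A single plate in an existing cavity memory would already test the mechanism, and a few more should bring FWM down to the level of single-atom scattering at the low finesse that broadband storage requires.

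\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
\large{\bf Supplementary Material}
\end{center}

\section*{Model of the memory}

Equation~(\ref{eq:MB}) is the adiabatic model of Ref.~\cite{Nunn17} with the Raman couplings taken to leading order in $\gamma/\Delta_\mathrm{s}$, and with absorption and damping treated as independent Markovian reservoirs. The control has the same envelope in every segment. With $\Delta_+=\Delta_\mathrm{a}+\Delta_\mathrm{HF}$,
\begin{equation}
\alpha_\mathrm{s}=\frac{d\gamma^2}{\Delta_\mathrm{s}^2},\qquad
\alpha_\mathrm{a}=\frac{d\gamma^2}{\Delta_+^2},\qquad
|\phi|=d\gamma\Big(\frac1{\Delta_\mathrm{s}}+\frac1{\Delta_+}-\frac2{\Delta_\mathrm{a}}\Big).
\end{equation}
The control phase and the AC Stark shift have been removed by multiplying the fields by unimodular functions of $t$. They only chirp the optimal signal mode.

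Loss at the plates is the same for both weak fields, and we place the loss of the remaining optics at $z=0$ and $z=1$. Let $\Lambda_\mathrm{p}(z)$ be the step function that accumulates these amplitude losses, and let $\Lambda_\mathrm{s,a}(z)=\alpha_\mathrm{s,a}z+\Lambda_\mathrm{p}(z)$. Without an argument, $\Lambda$ denotes the total for one pass. For $v=(\hat s,\hat a^\dagger)^T$ the cavity imposes
\begin{equation}
v(0)=\mathcal Rv(1)+\sqrt{1-r^2}\,v_\mathrm{in},\qquad
\hat s_\mathrm{out}=\sqrt{1-r^2}\,\mathcal D_\mathrm{s}\hat s(1)-r\hat s_\mathrm{in},\qquad
\mathcal R=r\,\mathrm{diag}(\mathcal D_\mathrm{s},\mathcal D_\mathrm{a}).
\end{equation}
Each $\mathcal D$ is a delay by one round trip, multiplied by a phase that may depend on time. In the bad-cavity limit, with the signal resonant and the anti-Stokes field anti-resonant, $\mathcal D_\mathrm{s}=1$ and $\mathcal D_\mathrm{a}=-e^{\ii\phi}$.

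The spin wave starts in its vacuum state. The efficiency is $\eta=\|R_\mathrm{ss}\psi\|^2$, where $R_\mathrm{ss}$ maps $\hat s_\mathrm{in}$ to $\hat s_\mathrm{out}$, $\psi$ is the normalised input mode, and the norm is taken over the read-out bin. A vacuum input contributes photons only if it enters $\hat s_\mathrm{out}$ through a creation operator. If it does so with kernel $R(t,t')$, it contributes at most the squared Hilbert--Schmidt norm $\|R\|_\HS^2=\iint|R|^2\dd t\,\dd t'$, with equality when all output times are counted. Thus $N_\FWM=N_\mathrm{in}+N_\mathrm{loss}$, where the first term comes from $\hat a_\mathrm{in}^\dagger$ and the second from the vacuum admitted by anti-Stokes loss.

Eliminating $\hat b$ gives the source-free propagation equation
\begin{equation}
\partial_zv=-\begin{pmatrix}\Lambda_\mathrm{s}'&0\\0&\Lambda_\mathrm{a}'+\ii\phi\end{pmatrix}v
+V\begin{pmatrix}-1&\rho\sigma^*\\-\rho\sigma&\rho^2\end{pmatrix}v,\qquad
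V(t,t')=g(t)g(t')\,e^{-\int_{t'}^t\Gamma}\,\Theta(t-t'),\label{eq:prop}
\end{equation}
with $\Theta$ the step function. We call its propagator $T(z,z')$ and write $T=T(1,0)$. In terms of $u(t)=\int_{-\infty}^tg^2\in[0,K]$, the kernel of $V^j$ is that of $V$ multiplied by $(u-u')^{j-1}/(j-1)!$. Hence
\begin{equation}
\|V^j\|_\HS^2\le\frac{K^{2j}}{2j(2j-1)\,[(j-1)!]^2}\le\frac{K^{2j}}{2\,(j!)^2},\label{eq:Vj}
\end{equation}
and the first inequality is an equality when $\Gamma=0$. Also $V+V^\dagger\ge0$: if $\dot b=gf-\Gamma b$, then $\mathrm{Re}\langle f,Vf\rangle=\frac12|b(\infty)|^2+\int\Gamma|b|^2$.

\section*{Theory of the segmented Raman interaction}

\emph{Cancellation.} We use the following result of Ref.~\cite{Yang08}. Let $\sigma=\pm1$ change sign at the points (\ref{eq:uhrig}). If $k\le n$, and the exponents $e_i\in\{0,1\}$ have an odd sum, then
\begin{equation}
\int_{0<y_1<\dots<y_k<1}\sigma(y_1)^{e_1}\cdots\sigma(y_k)^{e_k}\,\dd y_1\cdots\dd y_k=0.\label{eq:udd}
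\end{equation}
For completeness we recall the proof. Put $m=n+1$ and $y=\sin^2(\vartheta/2)$, so that $\dd y=\frac12\sin\vartheta\,\dd\vartheta$ and $\sigma=\mathrm{sgn}\sin m\vartheta$. Let $E_i$ be the even $2\pi$-periodic functions whose frequencies lie within $i$ of an even multiple of $m$. Let $O_i$ be the odd ones whose frequencies lie within $i$ of an odd multiple of $m$. Multiplication by $\sigma$ exchanges $E_i$ and $O_i$. The map $f\mapsto\int_0^\vartheta f(\vartheta')\sin\vartheta'\,\dd\vartheta'$ takes $E_i$ into $E_{i+1}$. It takes $O_i$ into $O_{i+1}$ provided $i+1<m$, since the integrand then has no constant term. Starting from $1\in E_0$, the $k$ integrations therefore produce a continuous function in $O_k$, which vanishes at $\vartheta=\pi$.

\emph{A single pass.} Define the commuting operators
\begin{equation}
X_0=\tfrac12[\alpha_\mathrm{s}+\alpha_\mathrm{a}+\ii\phi+(1-\rho^2)V],\qquad
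X_1=\tfrac12[\kappa+(1+\rho^2)V],\qquad X_2=\rho V.
\end{equation}
Then $T=e^{-\Lambda_\mathrm{p}}e^{-X_0}U(1,0)$, where $\|e^{-X_0}\|\le1$ and
\begin{equation}
\partial_zU=(-X_1Z+\sigma X_2Y)U,\qquad
Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Y=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
A term in the Dyson series of $U$ is off-diagonal exactly when it has an odd number of factors $\sigma X_2Y$. By Eq.~(\ref{eq:udd}), all such terms of order $k\le n$ vanish. For $k>n$ each iterated integral is at most $1/k!$ in modulus, as in Ref.~\cite{Uhrig10}. The order-$k$ part of $U_\mathrm{sa}$ is a polynomial in $\kappa$ and $V$, and its coefficients are therefore bounded by those of
\begin{equation}
\frac{(X_1+X_2)^k-(X_1-X_2)^k}{2\,k!},\qquad X_1\pm X_2=\tfrac12[\kappa+(1\pm\rho)^2V].
\end{equation}
The coefficient of $\kappa^iV^j$ is thus zero if $j=0$ or $i+j\le n$, and otherwise is at most $2^{-i}c^j/(2\,i!\,j!)$. With Eq.~(\ref{eq:Vj}) we obtain
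\begin{equation}
\|T_\mathrm{sa}\|_\HS\le\varepsilon_n.\label{eq:single}
\end{equation}

\emph{Part of a pass.} Let $\Sigma(z)=\int_0^z\sigma$. The distance between neighbouring plates is $l_j=z_{j+1}-z_j=\sin\frac{\pi}{2m}\sin\frac{(2j+1)\pi}{2m}$, with $z_0=0$ and $z_m=1$. This equals $s_j+s_{j+1}$, where $s_j=\frac12\tan\frac\pi{2m}\sin\frac{j\pi}m$. It follows that $\Sigma$ is piecewise linear with $|\Sigma(z_j)|=s_j$ and alternating signs, so
\begin{equation}
\Sigma(1)=0,\qquad \max|\Sigma|\le\tfrac12\tan\frac{\pi}{2m},\qquad
\|\Sigma\|_1=\sum_js_j^2,\qquad\|\Sigma\|_2^2=\tfrac23\sum_js_j^3.\label{eq:Sigma}
\end{equation}
Now write $U(z,z')=e^{\Sigma(z)X_2Y}\tilde U(z,z')e^{-\Sigma(z')X_2Y}$. The generator of $\tilde U$ is $-X_1e^{-\Sigma X_2Y}Ze^{\Sigma X_2Y}$. Since $\|e^{\pm\Sigma X_2Y}-1\|_\HS=O(1/n)$, this generator differs from $-X_1Z$ by $O(1/n)$ in Hilbert--Schmidt norm. Duhamel's formula then gives, uniformly in $z'$,
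\begin{equation}
\|T(1,z')-T^{(0)}(1,z')\|_\HS=O(1/n),\label{eq:partial}
\end{equation}
where $T^{(0)}$ is the diagonal propagator with $\sigma=0$. The implied constant depends only on $K$ and $|\kappa|$. The signal block of $T^{(0)}$ is that of a memory without FWM.

\emph{Closing the cavity.} For $r>0$ we use the weighted norm $\|f\|_p^2=\int e^{-2pu(t)}|f|^2\dd t$. In this norm a delay is a contraction, because $u$ is non-decreasing, and $\|V\|_p\le1/p$ by the Schur test. The matrix multiplying $V$ in Eq.~(\ref{eq:prop}) has norm $1+\rho^2\le2$, so $\|T(z,z')\|_p\le e^{2/p}$, and the same holds for $T^{(0)}$. Choosing $p=4/\ln(1/r)$ gives $\|T\mathcal R\|_p\le\sqrt r$. In the ordinary norm, $G=(1-T\mathcal R)^{-1}$ and $(1-rT_\mathrm{ss}\mathcal D_\mathrm{s})^{-1}$ are therefore bounded by $e^{pK}/(1-\sqrt r)$, independently of $n$. For $r=0$ they equal the identity.

The off-diagonal block of $G=1+T\mathcal RG$ gives $G_\mathrm{sa}=r(1-rT_\mathrm{ss}\mathcal D_\mathrm{s})^{-1}T_\mathrm{sa}\mathcal D_\mathrm{a}G_\mathrm{aa}$, so $\|G_\mathrm{sa}\|_\HS=O(\varepsilon_n)$. Anti-Stokes vacuum injected at $z'$ reaches the signal output through
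\begin{equation}
\sqrt{1-r^2}\,\mathcal D_\mathrm{s}\,[G_\mathrm{ss}T_\mathrm{sa}(1,z')+G_\mathrm{sa}T_\mathrm{aa}(1,z')].\label{eq:port}
\end{equation}
For the coupler, $z'=0$, the Hilbert--Schmidt norm of this operator is $O(\varepsilon_n)$ by Eq.~(\ref{eq:single}). For any other $z'$ it is $O(1/n)$ by Eq.~(\ref{eq:partial}). The loss ports are independent and have total strength at most $2\Lambda_\mathrm{a}$, which proves the first inequality in Eq.~(\ref{eq:general}). For the second, $R_\mathrm{ss}=(1-r^2)\mathcal D_\mathrm{s}[GT]_\mathrm{ss}-r$. By Eq.~(\ref{eq:partial}) and the resolvent identity, this changes by $O(1/n)$ in norm when $T$ is replaced by $T^{(0)}$.

\emph{The far-detuned limit.} Set $\rho=1$, with no loss and $\phi=0$, and allow any values $|\sigma_j|=1$ on segments of lengths $l_0,\dots,l_n$. The matrix in Eq.~(\ref{eq:prop}) is then $A_j=-(1,\sigma_j)^T(1,-\sigma_j^*)$, and $A_j^2=0$. Hence $T=(1+l_nVA_n)\cdots(1+l_0VA_0)$, and $T_\mathrm{sa}$ is a polynomial in $V$ of degree at most $n+1$. Its coefficient $c_{n+1}$ of $V^{n+1}$ satisfies
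\begin{equation}
|c_{n+1}|=\prod_{j=0}^nl_j\;\prod_{j=1}^n|1-\sigma_j^*\sigma_{j-1}|.\label{eq:top}
\end{equation}
For the layout (\ref{eq:uhrig}) all lower coefficients vanish. Using $\prod_{j=0}^{m-1}\sin\frac{(2j+1)\pi}{2m}=2^{1-m}$, we find $T_\mathrm{sa}=\pm[V\sin(\pi/2m)]^m$. Equation~(\ref{eq:exact}) follows from Eq.~(\ref{eq:Vj}).

\section*{Scaling with cavity finesse}

In the bad-cavity limit every block of $T$ and $\mathcal R$ is a function of $V$, so the blocks commute. Equation~(\ref{eq:port}) then gives the kernel from $\hat a^\dagger_\mathrm{in}$ to $\hat s_\mathrm{out}$ as
\begin{equation}
R_\mathrm{sa}=(1-r^2)\,T_\mathrm{sa}/\Pi,\qquad
\Pi=\det(1-\mathcal RT)=(1-rT_\mathrm{ss})(1+re^{\ii\phi}T_\mathrm{aa})+r^2e^{\ii\phi}T_\mathrm{sa}T_\mathrm{as}.\label{eq:Rsa}
\end{equation}
Take no loss, $\Gamma=0$, $\phi=O(x)$ and two equal control pulses with $K=2\zeta x$. In the variable $s=u/x$ we have $V=xV_0$, where $V_0$ is integration on $[0,2\zeta]$. For any layout, $T_\mathrm{ss}=1-xV_0+O(x^2)$, $T_\mathrm{aa}=1+O(x)$, and the off-diagonal blocks are $O(x)$. Since $r=1-2x+O(x^2)$, it follows that $\Pi=2x(2+V_0)+O(x^2)$ and
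\begin{equation}
R_\mathrm{sa}=[(1+V_0/2)^{-1}+O(x)]\,T_\mathrm{sa},\qquad
R_\mathrm{ss}=1-V_0(1+V_0/2)^{-1}+O(x).
\end{equation}
The operator $V_0(1+V_0/2)^{-1}$ has the kernel $e^{-(s-s')/2}\Theta(s-s')$. Its block from the read-in bin $[0,\zeta]$ to the read-out bin $[\zeta,2\zeta]$ has rank one and norm $1-e^{-\zeta}$. For the layout (\ref{eq:uhrig}), $\varepsilon_n=O(x^{n+1})$. This proves Eq.~(\ref{eq:scaling}).

For the converse, set $\phi=0$ and expand $T_\mathrm{sa}=\sum_kc_k(\rho)V^k$ for an arbitrary layout. Each $c_k$ is a polynomial in $\rho$. If $c_k$ is the first coefficient that does not vanish, then
\begin{equation}
N_\FWM=|c_k|^2x^{2k}\Big[\int_\zeta^{2\zeta}\!\dd s\int_0^sf_k(s')^2\,\dd s'+O(x)\Big],\label{eq:lead}
\end{equation}
where $f_k>0$ is the $(k-1)$-fold integral of $e^{-s/2}$ from zero. Discard segments of zero length and merge neighbours with equal $\sigma$, leaving $n'\le n$ jumps. By Eq.~(\ref{eq:top}), $c_{n'+1}(1)\ne0$, so $c_{n'+1}$ has only finitely many zeros. Away from these $k\le n+1$, which proves the optimality statement.

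Without plates $c_1=\rho$, and Eq.~(\ref{eq:lead}) gives $\mu_1=\rho^2x^2(\zeta-e^{-\zeta}+e^{-2\zeta})/(1-e^{-\zeta})^2$. This agrees with the signal-to-noise ratio of Ref.~\cite{Nunn17} and gives the fourth row of Table~\ref{tab}.

\section*{Memory efficiency in caesium}

The parameters of the main text give $\rho^2=0.3881$, $\alpha_\mathrm{s}=0.01298$, $\alpha_\mathrm{a}=0.00266$, $\Lambda_\mathrm{p}=0.004$ and $|\kappa|<1.02$. The round-trip amplitudes $\mu_\mathrm{s,a}=re^{-\Lambda_\mathrm{s,a}}$ are $0.6$ and $0.6062$, with $r=0.6103$. We define
\begin{equation}
\alpha=\alpha_\mathrm{s}-\alpha_\mathrm{a},\quad
\chi_\mathrm{s}=\frac{\mu_\mathrm{s}}{1-\mu_\mathrm{s}}=1.5,\quad
\chi_\mathrm{a}=\frac{\mu_\mathrm{a}}{1+\mu_\mathrm{a}}=0.3774,\quad
h^2=\frac{1-r^2}{(1-\mu_\mathrm{s})^2}=3.922.
\end{equation}
In the bad-cavity limit, damping multiplies every kernel by $e^{-\int_{t'}^t\Gamma}$. This can only reduce the noise. By reweighting the input mode, one sees that it reduces the attainable efficiency by a factor no smaller than $e^{-2\int\Gamma}$. For the control-induced damping $\Gamma=(1+\rho^2)g^2/d$ and a short storage time, this factor exceeds $0.996$. We set $\Gamma=0$ in what follows and restore the factor at the end.

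We use $u$ as the time variable, divide the optical fields by $g$, and put $B=e^{\Lambda_\mathrm{s}(z)}\hat b$ and $w(z)=\sigma(z)e^{-\kappa z}$. Let $\bar f=\int_0^1f\,\dd z$, and let $j=\sqrt{1-r^2}\,v_\mathrm{in}$. Integrating the two field equations around the ring gives
\begin{equation}
\hat s(0)=\frac{j_\mathrm{s}}{1-\mu_\mathrm{s}}-\chi_\mathrm{s}\bar B,\qquad
\hat a^\dagger(0)=\frac{j_\mathrm{a}}{1+\mu_\mathrm{a}}+\chi_\mathrm{a}\rho\,\overline{wB}.\label{eq:v0}
\end{equation}
The spin wave contributes $-he^{-\Lambda_\mathrm{s}}\bar B$ to $\hat s_\mathrm{out}$, and it obeys
\begin{equation}
\partial_uB=-\mathcal LB+\frac{j_\mathrm{s}}{1-\mu_\mathrm{s}}-\frac{\rho\,w^{-1}j_\mathrm{a}}{1+\mu_\mathrm{a}},\qquad
\mathcal L=2P+\mathcal H,\qquad\mathcal H=J-\rho^2w^{-1}J_\mathrm{a}w.\label{eq:B}
\end{equation}
Here $P$ projects onto constant functions, and its coefficient is $\chi_\mathrm{s}+\frac12=2$. The operator $J$ has the kernel $\frac12\mathrm{sgn}(z-z')$. It is anti-Hermitian, with eigenfunctions $e^{\ii(2k+1)\pi z}$ and norm $1/\pi$. The operator $J_\mathrm{a}=J+(\frac12-\chi_\mathrm{a})P$ has the kernel $\Theta(z-z')-\chi_\mathrm{a}$.

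We need three bounds on $\mathcal H$. Up to a unitary transformation, $w^{-1}J_\mathrm{a}w$ equals $e^{\alpha z}J_\mathrm{a}e^{-\alpha z}$. Expanding in commutators shows that this differs from $J_\mathrm{a}$ by at most $(e^\alpha-1)\|J_\mathrm{a}\|$. The Hermitian part of $-\mathcal H$ is therefore at most
\begin{equation}
\rho^2\big[\tfrac12-\chi_\mathrm{a}+(e^\alpha-1)(\tfrac12-\chi_\mathrm{a}+\tfrac1\pi)\big]<0.05.
\end{equation}
Next, integration by parts with $\Sigma(0)=\Sigma(1)=0$ gives
\begin{equation}
(w^{-1}J_\mathrm{a}w\,1)(z)=\sigma(z)\Big\{\Sigma(z)+\kappa\int_0^1\Sigma(z')e^{\kappa(z-z')}[\Theta(z-z')-\chi_\mathrm{a}]\,\dd z'\Big\},
\end{equation}
and similarly for the adjoint. For $n=6$, Eq.~(\ref{eq:Sigma}) gives $\|\Sigma\|_1=0.0456$ and $\|\Sigma\|_2=0.0543$. Both functions thus have norm at most $\|\Sigma\|_2+e^\alpha|\kappa|\|\Sigma\|_1/(1+\mu_\mathrm{a})<0.084$. Since $J1=z-\frac12$ has zero mean and norm $1/\sqrt{12}$,
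\begin{equation}
|\langle1,\mathcal H1\rangle|<0.033,\qquad\|\mathcal H1\|,\ \|\mathcal H^\dagger1\|<0.322.
\end{equation}

Let $\beta(u)$ denote either $e^{-\mathcal Lu}1$ or $e^{-\mathcal L^\dagger u}1$, and split it as $\bar\beta+\beta_\perp$. Projecting its equation of motion with $P$ and $1-P$ shows that $q_1=e^{-2u}+|\bar\beta-e^{-2u}|$ and $q_2=\|\beta_\perp\|$ satisfy
\begin{equation}
\dot q_1\le-1.967\,q_1+0.322\,q_2,\qquad\dot q_2\le0.322\,q_1+0.05\,q_2,\qquad q_1(0)=1,\quad q_2(0)=0.
\end{equation}
The off-diagonal coefficients are positive, so $q_{1,2}$ are bounded by the solutions of the corresponding equalities,
\begin{equation}
y_1=a_-e^{p_-u}+a_+e^{p_+u},\qquad y_2=\sqrt{a_-a_+}\,(e^{p_+u}-e^{p_-u}),\label{eq:major}
\end{equation}
with $p_-=-2.0172$, $p_+=0.1002$, $a_+=0.0237$ and $a_-=1-a_+$. Integrating over $[0,K]$ gives
\begin{equation}
\int|\bar\beta-e^{-2u}|\,\dd u<0.052,\qquad\int\|\beta\|\,\dd u<0.906,\qquad I=\int\|\beta\|^2\dd u<0.32.\label{eq:ints}
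\end{equation}

Let $\psi(u)\propto e^{-2u}$ be normalised on $[0,K/2]$. We send in its time reverse and project the retrieved field onto $\psi$. Because $\mathrm{Re}\,\bar\beta\ge2e^{-2u}-y_1$,
\begin{equation}
\sqrt\eta\ge h^2e^{-\Lambda_\mathrm{s}}\Big|\iint\psi(u)\psi(u')\bar\beta(u+u')\,\dd u\,\dd u'\Big|
\ge h^2e^{-\Lambda_\mathrm{s}}\,[2F(-2)-a_-F(p_-)-a_+F(p_+)],
\end{equation}
where
\begin{equation}
F(p)=\Big(\int\psi\,e^{pu}\dd u\Big)^2=\frac{4\,[1-e^{-1.25(2-p)}]^2}{(2-p)^2(1-e^{-5})}.
\end{equation}
The three values are $F(-2)=0.2483$, $F(p_-)=0.2463$ and $F(p_+)=0.918$, so the bracket exceeds $0.2343$. With $h^2e^{-\Lambda_\mathrm{s}}=3.856$ we obtain $\sqrt\eta>0.903$. Restoring the damping factor leaves $\eta>0.81$.

\section*{Calculation of the noise floor}

\emph{Vacuum entering at the coupler.} We use Eq.~(\ref{eq:Rsa}), for which we need $\varepsilon_6$ and $\|1/\Pi\|$. In Eq.~(\ref{eq:eps}) we have $|\kappa|/2<0.51$ and $cK<3.3$. Including the $j=0$ terms, the parts of the sum with $i+j=7$, $8$ and $9$ are below $0.01321$, $0.00196$ and $0.00025$. The part of degree $k+1$ is at most $3.81/(k+1)$ times that of degree $k$, so the remainder is below $0.00016$. Thus $\varepsilon_6<0.0056$.

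The matrix $(1-\mathcal RT)^{-1}$ maps $j$ to $v(0)$, and its determinant is $1/\Pi$. Reading off its entries from Eqs.~(\ref{eq:v0}) and (\ref{eq:B}) gives
\begin{equation}
\frac1\Pi=\frac{(1-\chi_\mathrm{s}\mathcal K_\mathrm{ss})(1-\chi_\mathrm{a}\rho^2\mathcal K_\mathrm{aa})-\chi_\mathrm{s}\chi_\mathrm{a}\rho^2\mathcal K_\mathrm{sa}\mathcal K_\mathrm{as}}{(1-\mu_\mathrm{s})(1+\mu_\mathrm{a})}.
\end{equation}
Here $\mathcal K_\mathrm{ss}$, $\mathcal K_\mathrm{sa}$, $\mathcal K_\mathrm{as}$ and $\mathcal K_\mathrm{aa}$ are causal convolutions with the $z$-averages of $e^{-\mathcal Lu}1$, $e^{-\mathcal Lu}w^{-1}$, $we^{-\mathcal Lu}1$ and $we^{-\mathcal Lu}w^{-1}$. The norm of a convolution is at most the integral of the modulus of its kernel. If the kernel of $\mathcal K_\mathrm{ss}$ were $e^{-2u}$, then $1-\chi_\mathrm{s}\mathcal K_\mathrm{ss}$ would have the Laplace transform $(p+\frac12)/(p+2)$ and norm at most one. Equation~(\ref{eq:ints}) and $\|e^{-\mathcal Lu}\|\le e^{0.05u}$ therefore give
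\begin{equation}
\|1-\chi_\mathrm{s}\mathcal K_\mathrm{ss}\|<1.078,\qquad
\|\mathcal K_\mathrm{aa}\|\le e^\alpha\,\frac{e^{0.05K}-1}{0.05}<2.70,\qquad
\|\mathcal K_\mathrm{sa}\|\,\|\mathcal K_\mathrm{as}\|<0.906^2e^\alpha<0.83.
\end{equation}
It follows that $(1-r^2)\|1/\Pi\|<1.66$, and $N_\mathrm{in}<(1.66\,\varepsilon_6)^2<9\times10^{-5}$.

\emph{Vacuum admitted by loss.} From now on $\beta=e^{-\mathcal L^\dagger u}1$. A white-noise source of unit strength that drives Eq.~(\ref{eq:B}) with spatial profile $f$ contributes at most $\frac K2h^2e^{-2\Lambda_\mathrm{s}}\int_0^K|\langle\beta,f\rangle|^2\dd u$ photons to the read-out bin. Anti-Stokes loss at $z'$ is such a source, with strength $\dd(e^{2\Lambda_\mathrm{a}(z')})$ and profile $-\rho w^{-1}(z)[\Theta(z-z')-\chi_\mathrm{a}]$. For $z'\le\frac12$ the bracket is $1-\chi_\mathrm{a}$ minus the indicator function of $[0,z']$. For $z'>\frac12$ it is $-\chi_\mathrm{a}$ plus the indicator function of $[z',1]$.

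The constant parts have the same profile as the coupler and a modulus no larger. On their own they would contribute at most $N_\mathrm{in}(e^{2\Lambda_\mathrm{a}}-1)/(1-r^2)<0.022\,N_\mathrm{in}$. For the indicator parts we apply the Cauchy--Schwarz inequality separately on the two halves of the cell, which are mirror images of each other. Using $|w^{-1}|\le e^\alpha$ and $\Lambda_\mathrm{s}=\Lambda_\mathrm{a}+\alpha$, these parts on their own contribute at most
\begin{equation}
\frac K2h^2\rho^2I\Big[10^{-3}(z_1+z_2+z_3)+\frac{\alpha_\mathrm{a}}4\Big]<0.609\times1.30\times10^{-3}<7.92\times10^{-4},
\end{equation}
where $z_1+z_2+z_3=0.6265$. Adding the two contributions in amplitude gives $N_\mathrm{loss}<8.8\times10^{-4}$. Hence $N_\FWM<9.7\times10^{-4}$, which completes the proof of Eq.~(\ref{eq:cs}).

\emph{Single-atom scattering.} The control excites each atom in $\ket1$ at the rate $2\gamma|\Omega|^2/\Delta_\mathrm{a}^2=2\rho^2g^2/d$. In the worst case every such atom ends in $\ket3$. The Langevin force on the spin wave then has normally ordered strength $2\rho^2/d$ per unit $u$, and is uncorrelated in $z$. It contributes at most
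\begin{equation}
\frac K2h^2\,\frac{2\rho^2}{d}\,I<6.5\times10^{-4}
\end{equation}
photons. The total is below $1.62\times10^{-3}$, and dividing by $\eta>0.81$ gives $\mu_1<2\times10^{-3}$.

\emph{Tolerances.} This last calculation is a first-order estimate and is not part of the bounds above. Errors in the plates restore the coefficient $c_1=\rho\int\sigma^*\dd z$. By Eq.~(\ref{eq:lead}), they then produce a fraction $|\int\sigma\,\dd z|^2$ of the noise without plates. A retardance error $\delta\theta_j$ changes the integral by $-2\ii\,\delta\theta_j\Sigma(z_j)$, and a displacement $\delta z_j$ changes it by $\pm2\,\delta z_j$. For independent errors the mean fraction is $4\langle\delta\theta^2\rangle\sum_js_j^2+4n\langle\delta z^2\rangle$. With $n=6$ and root-mean-square errors $2\pi/300$ and $0.003$, this is $3\times10^{-4}$.

\begin{thebibliography}{99}
\bibitem{Nunn13} J. Nunn \emph{et al.}, Phys. Rev. Lett. \textbf{110}, 133601 (2013).
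\bibitem{Hsiao18} Y.-F. Hsiao \emph{et al.}, Phys. Rev. Lett. \textbf{120}, 183602 (2018).
\bibitem{Ma22} L. Ma \emph{et al.}, Nat. Commun. \textbf{13}, 2368 (2022).
\bibitem{Hosseini11} M. Hosseini, B. M. Sparkes, G. Campbell, P. K. Lam, and B. C. Buchler, Nat. Commun. \textbf{2}, 174 (2011).
\bibitem{Reim11} K. F. Reim \emph{et al.}, Phys. Rev. Lett. \textbf{107}, 053603 (2011).
\bibitem{Heshami16} K. Heshami \emph{et al.}, J. Mod. Opt. \textbf{63}, 2005 (2016).
\bibitem{Kaczmarek18} K. T. Kaczmarek \emph{et al.}, Phys. Rev. A \textbf{97}, 042316 (2018).
\bibitem{Finkelstein18} R. Finkelstein, E. Poem, O. Michel, O. Lahad, and O. Firstenberg, Sci. Adv. \textbf{4}, eaap8598 (2018).
\bibitem{Gundogan15} M. G\"undo\u{g}an \emph{et al.}, Phys. Rev. Lett. \textbf{114}, 230501 (2015).
\bibitem{Saunders16} D. J. Saunders \emph{et al.}, Phys. Rev. Lett. \textbf{116}, 090501 (2016); arXiv:1510.04625.
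\bibitem{Guo25} J. Guo \emph{et al.}, arXiv:2505.02424 (2025).
\bibitem{Lauk13} N. Lauk, C. O'Brien, and M. Fleischhauer, Phys. Rev. A \textbf{88}, 013823 (2013).
\bibitem{Michelberger15} P. S. Michelberger \emph{et al.}, New J. Phys. \textbf{17}, 043006 (2015).
\bibitem{Ji26} J.-W. Ji and C. Simon, arXiv:2605.00446 (2026).
\bibitem{Nunn17} J. Nunn \emph{et al.}, Phys. Rev. A \textbf{96}, 012338 (2017); arXiv:1601.00157.
\bibitem{Zhang14} K. Zhang \emph{et al.}, Phys. Rev. A \textbf{90}, 033823 (2014).
\bibitem{Buser22} G. Buser, R. Mottola, B. Cotting, J. Wolters, and P. Treutlein, PRX Quantum \textbf{3}, 020349 (2022).
\bibitem{Vurgaftman13} I. Vurgaftman and M. Bashkansky, Phys. Rev. A \textbf{87}, 063836 (2013).
\bibitem{England15} D. G. England \emph{et al.}, Phys. Rev. Lett. \textbf{114}, 053602 (2015).
\bibitem{Dabrowski14} M. D\k{a}browski, R. Chrapkiewicz, and W. Wasilewski, Opt. Express \textbf{22}, 26076 (2014).
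\bibitem{Romanov16} G. Romanov, C. O'Brien, and I. Novikova, J. Mod. Opt. \textbf{63}, 2048 (2016).
\bibitem{Thomas19} S. E. Thomas \emph{et al.}, Phys. Rev. A \textbf{100}, 033801 (2019).
\bibitem{Muschik06} C. A. Muschik, K. Hammerer, E. S. Polzik, and J. I. Cirac, Phys. Rev. A \textbf{73}, 062329 (2006).
\bibitem{Uhrig07} G. S. Uhrig, Phys. Rev. Lett. \textbf{98}, 100504 (2007).
\bibitem{Yang08} W. Yang and R.-B. Liu, Phys. Rev. Lett. \textbf{101}, 180403 (2008).
\bibitem{Uhrig10} G. S. Uhrig and D. A. Lidar, Phys. Rev. A \textbf{82}, 012301 (2010).
\bibitem{Heinze19} M. Heinze and R. K\"onig, Phys. Rev. Lett. \textbf{123}, 010501 (2019); arXiv:1810.07117.
\bibitem{Bardhan13} B. Roy Bardhan, K. L. Brown, and J. P. Dowling, arXiv:1302.3823 (2013).
\end{thebibliography}

\end{document}
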